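\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rej}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{argmax}

\title[Monotone rejection and two-good exchange]{Monotone rejection and two-good exchange characterize dual submodularity}
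\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galichon, Hsieh, and Sylvestre showed that a closed proper convex cost has a submodular conjugate exactly when it is exchangeable, and that monotonicity of rejected quantities characterizes these costs provided the conjugate has a sublattice domain. We strengthen both characterizations. The domain assumption can be dropped, and it is enough to vary one capacity, or one price, at a time. If quantities are bounded below, monotone rejection also forces convexity. In the exchange axiom, a transfer of one good, of an explicit size, can always be compensated in at most two other goods. Two cannot be replaced by one: exchangeability coincides with the S-convexity of Chen and Li for at most three goods, and an explicit polytope separates the two notions for four. This answers a question left open by Galichon, Hsieh, and Sylvestre. We also show that their aggregate deferred-acceptance algorithm converges along the whole sequence, and that submodular welfare is a maximal domain for it on each side of the market.
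\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A producer whose outputs are substitutes does not return to a rejected opportunity merely because another opportunity has been added. For indivisible goods, this behavior is known to be equivalent, when required at all prices, to submodularity of the indirect objective and to an exchange axiom that swaps one item against at most one other. For divisible goods, optimal plans may fail to exist or to be unique, and the rate at which goods are swapped may vary from one plan to another. The corresponding equivalences have so far carried restrictions on domains or on smoothness.

This paper determines what remains true without those restrictions. We work in the framework of \citet{GHS}, henceforth GHS. A producer with cost function $c$ faces prices $p$ and capacities $\bar q$, chooses
\[
q\in\argmax_{q\leq\bar q}\{p^\top q-c(q)\},
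\]
and rejects the quantities $\bar q-q$. GHS call $c$ \emph{exchangeable} if any transfer between two plans can be compensated by a reverse transfer without raising total cost. For closed proper convex $c$, they prove that exchangeability is equivalent to submodularity of the conjugate $c^*$, and that it makes rejected quantities monotone in a set order, the Q-order. They obtain the converse of the last statement when $\dom c^*$ is a sublattice.

Their analysis raises two questions. The first is whether the converse needs the sublattice assumption. That assumption is itself a part of the conclusion, since every submodular function has a sublattice domain. The second is how many goods a compensation needs. The definition of exchangeability sets no limit, whereas the S-convexity of \citet{ChenLi} allows only one good, for small transfers. The two notions agree for differentiable, strictly convex costs with open domain. GHS (Section 2.3.5) record their equivalence in general as an open problem, already for indicator functions of closed sets.

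We obtain three results.

\begin{itemize}
\item First, monotone rejection characterizes exchangeability among all closed proper convex costs (Theorem~\ref{thm:main}). If $c$ is not exchangeable, raising a single capacity turns some other capacity from slack in every optimal plan to exhausted in every optimal plan. The characterization extends to pairs of costs (Theorem~\ref{thm:pairs}). When quantities are bounded below, convexity need not be assumed either (Theorem~\ref{thm:nonconvex}).

\item Second, two compensating goods always suffice (Theorem~\ref{thm:two}). If one plan exceeds another by $\Delta$ in some good and falls short of it in $m$ goods, then a transfer of $\Delta/(2m)$ can be compensated in two of these $m$ goods. This size is optimal up to a factor of four.

\item Third, one compensating good does not suffice (Theorem~\ref{thm:S}). Exchangeability implies S-convexity if and only if there are at most three goods. With four goods there is a counterexample that is the indicator of a polytope, another that is finite and continuously differentiable, and another that is finite and strictly convex.
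\end{itemize}

The first result bears on the deferred-acceptance algorithm of GHS, in which utilities stay fixed and only availabilities move. Every failure of submodularity can be exposed by a change in one availability. We use this to construct, for any nonsubmodular side of a market, a submodular opposite side against which the algorithm misses equilibrium. We also observe that, when both sides are submodular, the subsequential convergence proved by GHS is convergence of the whole sequence.

The closest earlier converses are those of \citet{FarooqTamura} and \citet{FarooqShioura} for indivisible goods, of \citet{ChenLi} under regularity conditions, and of \citet{GSV} for a substitutes condition on a sublattice of prices. Our converse uses the link between submodularity and order-preserving resolvents, which is classical in nonlinear semigroup theory \citep{Barthelemy}. The two-good theorem is a counterpart of the exchange property of continuous M-convex functions \citep{MurotaShioura}, for which goods are always swapped one for one.

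Section~\ref{sec:cs} states the characterizations, presents examples, and compares the results with earlier work. Section~\ref{sec:matching} treats deferred acceptance, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendices~\ref{app:cs} and~\ref{app:matching}.

\section{Characterizations of dual submodularity}\label{sec:cs}

\subsection{Definitions and main results}

\subsubsection{The two orders}

Let $\Z$ be a set of $n$ goods. Vectors in $\R^\Z$ are ordered coordinatewise, with positive and negative parts $x^+$ and $x^-$ and order intervals $[a,b]$. We write $e_z$ for the unit vectors, $\one$ for their sum, and $\Pi_I$ for the projection on the coordinates in $I$. The indicator $\iota_M$ of a set $M$ is $0$ on $M$ and $+\infty$ elsewhere. Functions take values in $\R\cup\{+\infty\}$, and $\Gamma_0$ is the class of proper, lower semicontinuous, convex functions on $\R^\Z$. The conjugate of $f$ is $f^*(p)=\sup_q\{p^\top q-f(q)\}$, and $\sigma_M=\iota_M^*$ is the support function of $M$.

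\begin{definition}[GHS]\label{def:orders}
We write $f\leq_Pg$ if $f(p\wedge p')+g(p\vee p')\leq f(p)+g(p')$ for all $p,p'$. We write $f\leq_Qg$ if, for all $q\in\dom f$, $q'\in\dom g$ and $\delta_1\in[0,(q-q')^+]$, some $\delta_2\in[0,(q-q')^-]$ satisfies
\begin{equation}\label{eq:Q}
f(q-\delta_1+\delta_2)+g(q'+\delta_1-\delta_2)\leq f(q)+g(q').
\end{equation}
Sets are compared through their indicators, so the relations hold vacuously when a set is empty. A function $f$ is \emph{submodular} if $f\leq_Pf$ and \emph{exchangeable} if $f\leq_Qf$. A set $M$ is a \emph{matron} if $M\leq_QM$.
\end{definition}

In each coordinate, the exchange in \eqref{eq:Q} preserves the sum of the two quantities and keeps both between their original values. Adding a separable convex function therefore preserves exchangeability. In particular, the intersection of a matron with a box is a matron.

Apart from standard convex analysis, the only result quoted in the proofs for this section is the following.

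\begin{proposition}[GHS, Theorem 2.1]\label{prop:duality}
For $f,g\in\Gamma_0$, one has $f\leq_Qg$ if and only if $g^*\leq_Pf^*$.
\end{proposition}

Thus a nonempty closed convex set is a matron exactly when its support function is submodular.

\subsubsection{Characterization by rejected quantities}

For $p,\bar q\in\R^\Z$, define the possibly empty sets
\[
\Q^c(p,\bar q)=\argmax_{q\in\dom c,\ q\leq\bar q}\{p^\top q-c(q)\},
\qquad
\Rej^c(p,\bar q)=\bar q-\Q^c(p,\bar q).
\]
We omit the superscript when only one cost is involved. For $p\leq p'$, let $I(p,p')=\{z:p_z=p'_z\}$.

\begin{definition}[capacity reversal]\label{def:reversal}
The cost $c$ has a \emph{capacity reversal} if there are $p,\bar q\in\R^\Z$, goods $i,k$ (possibly equal) and $t>0$ such that $\Rej(p,\bar q)$ and $\Rej(p,\bar q+te_k)$ are nonempty and
\[
r_i>0\quad\text{for all }r\in\Rej(p,\bar q),
\qquad
r'_i=0\quad\text{for all }r'\in\Rej(p,\bar q+te_k).
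\]
\end{definition}

A capacity reversal violates monotone rejection however ties are broken.

\begin{theorem}[monotone rejection, with no domain assumption]\label{thm:main}
For every $c\in\Gamma_0$, the following are equivalent.
\begin{enumerate}
\item[1.] $c$ is exchangeable.
\item[2.] $c^*$ is submodular.
\item[3.] For all $p\leq p'$ and $\bar q\leq\bar q'$,
\[
\Pi_{I(p,p')}\Rej(p,\bar q)\leq_Q\Pi_{I(p,p')}\Rej(p',\bar q').
\]
\item[4.] $c$ has no capacity reversal.
\item[5.] If $q\in\Q(p,\bar q)$, $i\neq k$, $t>0$, and $\Q(p+te_k,\bar q)$ is nonempty, then the latter set contains a plan $q'$ with $q'_i\leq q_i$.
\item[6.] If $p\leq p'$, $\bar q\leq\bar q'$, and $\Q(p,\bar q)$ and $\Q(p',\bar q')$ are nonempty, then their elements $q$ and $q'$ of least Euclidean norm satisfy $\bar q_z-q_z\leq\bar q'_z-q'_z$ for all $z\in I(p,p')$.
\end{enumerate}
\end{theorem}

Theorem 2.4 of GHS gives $1\Leftrightarrow2\Rightarrow3$, and gives $3\Rightarrow2$ when $\dom c^*$ is a sublattice. Items 4 and 5 show that each of the two responses contained in item 3 is sufficient on its own, in a form that does not mention the Q-order. Item 6 shows that a single tie-breaking rule makes rejection monotone in the ordinary coordinatewise sense. When these properties fail, a violation of the capacity response can even be found at prices where both optimal plans are unique (Remark~\ref{rem:unique}).

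The Q-order between two different costs can be recovered from choices in the same way. Neither cost has to be exchangeable.

\begin{theorem}[comparison of two costs]\label{thm:pairs}
Let $f,g\in\Gamma_0$. Then $f\leq_Qg$ if and only if $\Rej^g(p,\bar q)\leq_Q\Rej^f(p,\bar q')$ for all $p$ and all $\bar q\leq\bar q'$.
\end{theorem}

In most applications quantities are nonnegative. Convexity then becomes a conclusion.

\begin{theorem}[no convexity assumption]\label{thm:nonconvex}
Let $c$ be proper and lower semicontinuous, with $\dom c$ bounded below. Then items 1, 3 and 4 of Theorem~\ref{thm:main} are equivalent, and they hold if and only if $c$ is convex and $c^*$ is submodular.
\end{theorem}

The lower bound cannot simply be omitted. For $c(q)=-\|q\|_2^2$ all choice sets are empty, so items 3 and 4 hold vacuously.

\subsubsection{Characterization by two-good exchange}

Call $(q,q',i)$ an \emph{excess triple} if $q,q'\in\dom c$ and $q_i>q'_i$. A \emph{compensation} for a transfer of size $\theta>0$ is a vector $\delta\in[0,(q-q')^-]$ such that
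\begin{equation}\label{eq:comp}
c(q-\theta e_i+\delta)+c(q'+\theta e_i-\delta)\leq c(q)+c(q').
\end{equation}
It \emph{uses} the goods in $\supp\delta$. If $c$ is convex, \eqref{eq:comp} remains true when $(\theta,\delta)$ is multiplied by a number in $[0,1]$. A convex function is therefore S-convex in the sense of \citet{ChenLi} exactly when, for every excess triple, some transfer of positive size has a compensation using at most one good.

\begin{theorem}[two goods suffice]\label{thm:two}
For every $c\in\Gamma_0$, the following are equivalent.
\begin{enumerate}
\item[1.] $c^*$ is submodular.
\item[2.] For every excess triple, some transfer of positive size has a compensation using at most two goods.
\item[3.] For every excess triple $(q,q',i)$, the transfer of size
\[
\theta=\frac{q_i-q'_i}{2m},
\qquad m=\max\bigl\{1,\,|\{j:q_j<q'_j\}|\bigr\},
\]
has a compensation using at most two goods.
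\end{enumerate}
\end{theorem}

The number two has a simple interpretation. A good $j$ may replace good $i$ at one rate near $q$ and at another rate near $q'$. An exchange through $j$ alone then releases from $q$ an amount of good $i$ different from the amount that $q'$ can absorb. This imbalance is a scalar, so a second good with the opposite imbalance can cancel it. The proof makes this precise, with costs taken into account, through Helly's theorem on the line.

\begin{theorem}[one good does not suffice]\label{thm:S}
If $n\leq3$, a function in $\Gamma_0$ is exchangeable if and only if it is S-convex. If $n\geq4$, each of the following classes contains an exchangeable function that is not S-convex:
\begin{enumerate}
\item[(a)] indicators of polytopes;
\item[(b)] finite, continuously differentiable convex functions;
\item[(c)] finite, strictly convex functions.
\end{enumerate}
\end{theorem}

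\subsection{Examples}

\subsubsection{Joint production}

Let $n=2$, and let $c$ be the indicator of the line $q_1=q_2$. Then $c^*$ is the indicator of the line $p_1+p_2=0$, which is not a sublattice. No two distinct prices on this line are comparable, so the unconstrained supply passes every test that compares optimal plans at ordered prices. The converse of GHS uses only capacities large enough to leave unconstrained optima feasible, and this is why it needs an assumption on the domain.

Binding capacities reveal the complementarity. At $p=(1,1)$, raising $\bar q$ from $(1,0)$ to $(1,1)$ moves the rejected vector from $(1,0)$ to $(0,0)$. By Theorem~\ref{thm:main}, every nonexchangeable convex cost displays a reversal of this kind.

\subsubsection{The simplex}\label{sec:simplex}

Let $c$ be the indicator of the unit simplex with $m+1$ goods. Its conjugate $\max_zp_z$ is submodular. Take $q=e_i$, and let $q'$ put mass $1/m$ on every other good. A compensation must satisfy $\one^\top\delta=\theta$ and $\delta_j\leq1/m$. If it uses at most two goods, then $\theta\leq2/m$. The size in Theorem~\ref{thm:two} is therefore within a factor of four of the best possible.

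\subsubsection{A matron that needs two compensating goods}\label{sec:polytope}

Let $D=[0,1]\times[0,4]\times[0,2]\times[0,2]$. With $\omega(s)=\max\{s,2s\}$, define a convex piecewise-linear function and an involution of $D$ by
\begin{align*}
\Psi(y)&=(y_2-2)^++y_3-2+\omega\bigl(y_1-1+(y_4-1)^+\bigr),\\
\varsigma(y)&=(1-y_1,\ 4-y_2,\ 2-y_4,\ 2-y_3).
\end{align*}

\begin{proposition}\label{prop:polytope}
The polytope
\[
M=\{y\in D:\Psi(y)\leq0,\ \Psi(\varsigma(y))\leq0\}
\]
is a matron. It contains $q=(1,4,0,0)$ and $q'=(0,0,2,2)$. For the cost $\iota_M$ and the excess triple $(q,q',1)$, every compensation uses both good 3 and good 4.
\end{proposition}

The first constraint rules out good 3 alone. Giving up a unit of good 1 makes room for only one unit of good 3 at $q$, whereas accepting it displaces two units at $q'$. The second constraint rules out good 4 alone, by symmetry. Each constraint defines a matron in $D$. The two constraints cut off disjoint parts of $D$, and this makes their intersection a matron too.

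\subsection{Links with existing concepts}

\subsubsection{Gross substitutes and substitutable choice}

Item 5 of Theorem~\ref{thm:main} is a weak form of the condition of \citet{KelsoCrawford}, imposed under every capacity vector. The relation between substitutes and submodularity of the indirect objective appears in \citet[Theorem 10]{AusubelMilgrom} and is developed for multiple units and divisible goods by \citet{MilgromStrulovici}. \citet{GSV} characterize submodularity of $c^*$ by unified gross substitutes. That condition is stated on a sublattice of prices and asserts the existence of optimal plans at $p\wedge p'$ and $p\vee p'$. Items 3--6 never assert that a choice set is nonempty.

For set functions, gross substitutes is equivalent to $M^\natural$-concavity \citep{FujishigeYang}, and so is substitutability of choice from menus under all linear perturbations \citep{FarooqTamura,FarooqShioura}. Item 4 and Theorem~\ref{thm:nonconvex} give a divisible counterpart of the latter result, in which the class obtained is that of exchangeable costs. In a different direction, \citet{LegerSylvestre} extend the duality of Proposition~\ref{prop:duality} to Banach lattices and derive comparison principles from it.

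\subsubsection{M-convexity and S-convexity}

For continuous M-convex functions, a transfer is compensated in one good at the rate one for one, and a step of size $(q_i-q'_i)/(2m)$ is known to be available \citep{MurotaShioura}. S-convexity frees the rate but keeps the single good. \citet[Theorems 2 and 3]{ChenLi} prove that a closed proper S-convex function has a submodular conjugate, and prove the converse for continuously differentiable, strictly convex functions with open domain. By Theorem~\ref{thm:S}, neither differentiability nor strict convexity can be dropped from that converse. By Theorem~\ref{thm:two}, all regularity can be dropped once a second good is allowed.

\section{Aggregate deferred acceptance}\label{sec:matching}

\subsection{The market and the algorithm}

We recall the model of GHS. The goods are the elements of a finite set $\E$ of pairs of types. A \emph{welfare function} is a convex function $G:\R^\E\to\R$ such that $\dom G^*$ is a compact subset of $\R^\E_+$ containing $0$. For $U\in[-\infty,+\infty)^\E$, let $C^G(U)$ be the set of maximizers of $\mu^\top U-G^*(\mu)$ over $\dom G^*$, with the convention $0\cdot(\pm\infty)=0$.

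A market consists of welfare functions $G,H$ and utilities $\alpha,\gamma\in\R^\E$. We call $\mu$ an \emph{equilibrium matching} if there are $\tau^\alpha,\tau^\gamma\in[0,+\infty]^\E$ with
\begin{equation}\label{eq:equilibrium}
\mu\in C^G(\alpha-\tau^\alpha)\cap C^H(\gamma-\tau^\gamma),
\qquad \tau^\alpha\wedge\tau^\gamma=0.
\end{equation}

Let the vectors $n^G$ and $n^H$ be upper bounds of $\dom G^*$ and $\dom H^*$. A \emph{run} of the algorithm is a sequence of available, proposed, and tentatively accepted masses that starts from $\mu^{A,0}=n^G\wedge n^H$ and $\mu^{T,-1}=0$ and satisfies, for all $\ell\geq0$,
\begin{equation}\label{eq:DA}
\begin{gathered}
\mu^{P,\ell}\in\argmax_{\mu\in\dom G^*,\ \mu^{T,\ell-1}\leq\mu\leq\mu^{A,\ell}}\{\mu^\top\alpha-G^*(\mu)\},\\
\mu^{T,\ell}\in\Q^{H^*}(\gamma,\mu^{P,\ell}),
\qquad
\mu^{A,\ell+1}=\mu^{A,\ell}-\mu^{P,\ell}+\mu^{T,\ell}.
\end{gathered}
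\end{equation}
For submodular $G$ and $H$, Theorem 3.1 of GHS shows that the iteration can always be continued and that every subsequential limit of $(\mu^{P,\ell})$ is an equilibrium matching.

\subsection{Convergence and necessity of submodularity}

A short monotonicity argument removes the passage to subsequences.

\begin{proposition}[convergence of the whole sequence]\label{prop:convergence}
If $G$ and $H$ are submodular welfare functions, then along every run $\mu^{P,\ell}$ and $\mu^{T,\ell}$ converge to the same equilibrium matching. Moreover, $\sum_\ell|\mu^{P,\ell+1}_z-\mu^{P,\ell}_z|\leq2\mu^{A,0}_z$ for every $z$.
\end{proposition}

Capacity reversals show that the hypothesis cannot be weakened on either side.

\begin{theorem}[maximal domain]\label{thm:maximal}
Take $n^G$ and $n^H$ to be the least upper bounds of the conjugate domains. For every nonsubmodular welfare function $G$, there are a submodular welfare function $H$ and utilities $\alpha,\gamma$ such that no run has proposals converging to an equilibrium matching. The same conclusion holds for every nonsubmodular welfare function $H$, with a suitable submodular $G$.
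\end{theorem}

\subsection{Relation with the literature}

GHS note that full convergence follows under further conditions, such as uniqueness of the limiting choice. Proposition~\ref{prop:convergence} needs no such condition and allows arbitrary tie-breaking. Theorem~\ref{thm:maximal} is in the spirit of maximal-domain results for substitutes in matching with contracts, such as that of \citet{HatfieldKominers}. Those results concern the existence of stable outcomes. Ours concerns the algorithm \eqref{eq:DA}, and it does not assert that equilibria fail to exist.

\section{Discussion and conclusion}\label{sec:conclusion}

For a closed proper convex cost, dual submodularity has two elementary descriptions that require neither smoothness nor a condition on domains. In terms of behavior, expanding one capacity never turns a capacity that all optimal plans left slack into one that they all exhaust. In terms of technology, a small transfer of one good between two plans can always be compensated in two others. The second good is needed because rates of substitution vary across plans, and the need first arises with four goods.

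One quantitative question remains. For $m\geq2$, the largest fraction of an excess that can always be compensated in two goods lies between $1/(2m)$ and $2/m$. We have not determined its exact value in general.

\appendix

\section{Proofs of the characterizations}\label{app:cs}

We write $c_{\bar q}=c+\iota_{\{q\leq\bar q\}}$. We shall use the following observation of GHS:
\begin{equation}\label{eq:weak}
\text{if $X\leq_QY$ and $Y\neq\varnothing$, then every $x\in X$ lies below some element of $Y$.}
\end{equation}
Indeed, for any $y\in Y$, the transfer $\delta_1=(x-y)^+$ gives the element $y+\delta_1-\delta_2\geq x$ of $Y$.

\subsection{From exchange to monotone rejection}

The next lemma is the argument of GHS (Lemma A.3), written for two costs. It does not use convexity.

\begin{lemma}\label{lem:forward}
Let $f\leq_Qg$, $p\leq p'$ and $\bar q\leq\bar q'$. Take $q\in\Q^g(p,\bar q)$ and $q'\in\Q^f(p',\bar q')$, and put $r=\bar q-q$ and $r'=\bar q'-q'$. For every $\delta_1\in[0,(r-r')^+]$ supported in $I(p,p')$, there is $\delta_2\in[0,(q-q')^+]\subseteq[0,(r-r')^-]$ such that
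\[
q+\delta_1-\delta_2\in\Q^g(p,\bar q),
\qquad
q'-\delta_1+\delta_2\in\Q^f(p',\bar q').
\]
In particular, $\Pi_{I(p,p')}\Rej^g(p,\bar q)\leq_Q\Pi_{I(p,p')}\Rej^f(p',\bar q')$.
\end{lemma}

\begin{proof}
Since $r-r'\leq q'-q$, we have $\delta_1\leq(q'-q)^+$ and $(q-q')^+\leq(r-r')^-$. Apply $f\leq_Qg$ to the pair $(q',q)$ to obtain $\delta_2\in[0,(q-q')^+]$ for which total cost does not rise. The new plans respect their capacities, because $\delta_1\leq r$ and $\delta_2\leq r'$. Total revenue changes by $(p'-p)^\top\delta_2\geq0$. Total profit therefore does not fall. Neither profit can rise, so both new plans are optimal.
\end{proof}

\subsection{From monotone rejection to submodularity}

The idea is to locate a failure of substitution for a smoothed problem, and then to let capacity multipliers play the role of the smoothing term. We begin with the sufficiency of the Kuhn--Tucker conditions.

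\begin{lemma}\label{lem:KT}
Let $c\in\Gamma_0$, $\pi\in\partial c(q)$, $q\leq\bar q$, $\pi\leq p$, and $(p-\pi)^\top(\bar q-q)=0$. Then $q\in\Q^c(p,\bar q)$, and every $y\in\Q^c(p,\bar q)$ has $y_z=\bar q_z$ whenever $p_z>\pi_z$.
\end{lemma}

\begin{proof}
For $y\leq\bar q$, the subgradient inequality gives
\[
p^\top y-c(y)\leq p^\top q-c(q)-(p-\pi)^\top(\bar q-y).
\]
Both claims follow.
\end{proof}

The next lemma is a finite-dimensional form of the criteria for order preservation and domination of resolvents; see \citet{Barthelemy}. We give a direct proof.

\begin{lemma}\label{lem:witness}
Let $f,g\in\Gamma_0$, and suppose that $g^*\leq_Pf^*$ fails. Then there are $\lambda>0$, vectors $\pi\in\partial g(q)$ and $\pi'\in\partial f(q')$, and a good $i$ such that
\begin{equation}\label{eq:witness}
\pi+\lambda q\leq\pi'+\lambda q',
\qquad q'_i>q_i,
\qquad \pi'_i<\pi_i.
\end{equation}
If $f=g$, they can be chosen so that, for some good $k\neq i$,
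\begin{equation}\label{eq:witness1}
\pi'_z-\pi_z=-\lambda(q'_z-q_z)\quad(z\neq k),
\qquad q'_k>q_k,
\qquad \pi'_k>\pi_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_\lambda$ and $G_\lambda$ be the conjugates of $f+\frac\lambda2\|\cdot\|_2^2$ and $g+\frac\lambda2\|\cdot\|_2^2$. They are finite and continuously differentiable. Moreover, $q=\nabla G_\lambda(x)$ if and only if $x-\lambda q\in\partial g(q)$, and similarly for $F_\lambda$. As $\lambda\downarrow0$, they increase pointwise to $f^*$ and $g^*$. Hence $G_\lambda\leq_PF_\lambda$ fails for some $\lambda>0$. That is, there are $p,p'$ such that, with $d=(p-p')^+$,
\[
F_\lambda(p'+d)-F_\lambda(p')>G_\lambda(p\wedge p'+d)-G_\lambda(p\wedge p').
\]
By the mean value theorem, for some $s\in(0,1)$ the points $x=p\wedge p'+sd$ and $x'=p'+sd$ satisfy $d^\top\nabla F_\lambda(x')>d^\top\nabla G_\lambda(x)$. Choose $i$ with $d_i>0$ and $\partial_iF_\lambda(x')>\partial_iG_\lambda(x)$. Then $x\leq x'$ and $x_i=x'_i$. The vectors
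\[
q=\nabla G_\lambda(x),\quad \pi=x-\lambda q,
\qquad
q'=\nabla F_\lambda(x'),\quad \pi'=x'-\lambda q'
\]
satisfy \eqref{eq:witness}.

If $f=g$, pass from $x$ to $x'$ one coordinate at a time. Some step strictly raises $\partial_iG_\lambda$, so we may assume that $x'-x$ is a positive multiple of $e_k$ with $k\neq i$. This gives the equalities in \eqref{eq:witness1}. Monotonicity of $\partial g$ then yields
\[
(\pi'_k-\pi_k)(q'_k-q_k)\geq\lambda\sum_{z\neq k}(q'_z-q_z)^2>0.
\]
Since $(\pi'_k-\pi_k)+\lambda(q'_k-q_k)=x'_k-x_k>0$, both factors are positive.
\end{proof}

We now turn the data in \eqref{eq:witness} into two capacity-constrained problems with a common price. Put
\[
S=\{z:\pi'_z<\pi_z\},
\qquad
T=\{z:q'_z<q_z\}.
\]
By \eqref{eq:witness}, we have $q'_z>q_z$ on $S$ and $\pi'_z>\pi_z$ on $T$. Thus $S$ and $T$ are disjoint, and $i\in S$. Define
\begin{equation}\label{eq:experiment}
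p^0=\pi\vee\pi'+\sum_{z\notin S\cup T}e_z,
\qquad
\bar q'=q\vee q',
\qquad
\bar q_z=\begin{cases}q'_z,&z\in S,\\ q_z,&z\notin S.\end{cases}
\end{equation}
Then $q\leq\bar q\leq\bar q'$. The vector $p^0-\pi$ vanishes on $S$, and $\bar q-q$ vanishes off $S$. The vector $p^0-\pi'$ vanishes exactly on $T$, and $\bar q'-q'$ vanishes off $T$. Lemma~\ref{lem:KT} gives
\begin{equation}\label{eq:outcome}
q\in\Q^g(p^0,\bar q),
\qquad
q'\in\Q^f(p^0,\bar q'),
\qquad
y_i=\bar q'_i\ \text{ for all }y\in\Q^f(p^0,\bar q').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Lemma~\ref{lem:forward} gives one implication. If $f\leq_Qg$ fails, then Lemma~\ref{lem:witness} applies by Proposition~\ref{prop:duality}. By \eqref{eq:outcome}, the set $\Rej^g(p^0,\bar q)$ contains a vector with $i$th coordinate $q'_i-q_i>0$, while all vectors in the nonempty set $\Rej^f(p^0,\bar q')$ have $i$th coordinate zero. By \eqref{eq:weak}, the first set is not below the second in the Q-order.
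\end{proof}

For a single cost, a small price change makes the violation hold for all optimal plans.

\begin{lemma}\label{lem:reversal}
Let $c\in\Gamma_0$, and suppose that $c^*$ is not submodular. There are $q,q'\in\dom c$, distinct goods $i,k$ with
\[
\rho=q'_i-q_i>0,\qquad t=q'_k-q_k>0,
\]
and a price vector $p$ such that, for $\bar q'=q\vee q'$ and $\bar q=\bar q'-te_k$:
\begin{enumerate}
\item[(a)] $\Q(p,\bar q')$ is nonempty, and each of its elements $y$ has $y_i=\bar q'_i$ and $y_k=\bar q'_k$;
\item[(b)] $\Q(p,\bar q)$ is nonempty, and each of its elements $y$ has $y_i\leq\bar q_i-\rho$.
\end{enumerate}
In particular, $c$ has a capacity reversal. Item 5 of Theorem~\ref{thm:main} fails as well.
\end{lemma}

\begin{proof}
Take data satisfying \eqref{eq:witness} and \eqref{eq:witness1} with $f=g=c$. Then $k\notin S\cup T$, and every other good $z\notin S\cup T$ has $q_z=q'_z$. The capacities in \eqref{eq:experiment} are therefore those of the statement. Put $\varepsilon=(\pi_i-\pi'_i)/4$ and $p=p^0-\varepsilon e_i$.

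The vector $p-\pi'$ is still nonnegative and vanishes exactly on $T$. Lemma~\ref{lem:KT} gives (a).

Every coordinate of $p$ strictly exceeds that of $\hat\pi=(\pi+\pi')/2$, which lies in $\dom c^*$. The bound
\begin{equation}\label{eq:coercive}
p^\top y-c(y)\leq c^*(\hat\pi)+(p-\hat\pi)^\top y
\end{equation}
shows that the objective has compact upper level sets on $\{y\leq\bar q\}$. Since $q$ is feasible, $\Q(p,\bar q)$ is nonempty. Let $y$ belong to it. Adding the inequalities that express the optimality of $y$ at $p$ and of $q$ at $p^0$ gives $\varepsilon(q_i-y_i)\geq0$. As $q_i=\bar q_i-\rho$, this is (b).

Finally, put $p'=\pi\vee\pi'$ and $p''=p'-(\pi'_k-\pi_k)e_k$. By \eqref{eq:witness1}, the nonnegative vector $p''-\pi$ has support $T$, where $q$ agrees with $\bar q'$. The nonnegative vector $p'-\pi'$ has support $S$, where $q'$ agrees with $\bar q'$. By Lemma~\ref{lem:KT}, we have $q\in\Q(p'',\bar q')$ and $q'\in\Q(p',\bar q')$, and every plan in the latter set has $i$th coordinate $q'_i>q_i$. This violates item 5.
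\end{proof}

\begin{remark}\label{rem:unique}
By \eqref{eq:coercive}, the functions $c_{\bar q}^*$ and $c_{\bar q'}^*$ are finite near $p$. Their subdifferentials are $\Q(\cdot,\bar q)$ and $\Q(\cdot,\bar q')$. Near $p$, these correspondences are upper semicontinuous and almost everywhere single-valued \citep[Corollary 24.5.1 and Theorem 25.5]{Rockafellar}. At almost every price near $p$, both optimal plans are therefore unique, and raising capacity $k$ by $t$ strictly lowers the rejection of good $i$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1 and 2 are equivalent by Proposition~\ref{prop:duality}. Item 1 implies item 3 by Lemma~\ref{lem:forward}, and item 3 implies items 4 and 5 by \eqref{eq:weak}. Each of items 4 and 5 implies item 2 by Lemma~\ref{lem:reversal}. Item 6 plainly implies item 4.

It remains to derive item 6 from item 1. Let $q,q'$ be the least-norm plans, with rejections $r,r'$, and suppose that $r_i>r'_i$ for some $i\in I(p,p')$. Apply Lemma~\ref{lem:forward} with $\delta_1=\frac12(r_i-r'_i)e_i$. We have $0<(\delta_1)_i<q'_i-q_i$ and $0\leq\delta_2\leq(q-q')^+$. The two new optimal plans thus have the same sum as the old ones, are no farther apart in any coordinate, and are strictly closer in coordinate $i$. The sum of their squared norms is strictly smaller, a contradiction.
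\end{proof}

\subsection{Monotone rejection implies convexity}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
The proofs of $1\Rightarrow3\Rightarrow4$ did not use convexity. By Theorem~\ref{thm:main}, it is enough to show that $c$ is convex if it has no capacity reversal.

Consider capacities $\bar q$ for which $c_{\bar q}$ is proper. This function is lower semicontinuous with bounded domain. It is therefore bounded below, and $\Q(\cdot,\bar q)$ has nonempty values, bounded range, and closed graph. Given a good $k$, write $\bar q[x]$ for $\bar q$ with its $k$th coordinate replaced by $x$.

\emph{Step 1: the set $\Pi_{\{k\}}\Q(p,\bar q)$ is an interval.} Otherwise this compact set contains numbers $a<b$ and no number between them. Put $x=(a+b)/2$. Then
\[
\Q(p,\bar q[x])=\{q\in\Q(p,\bar q):q_k\leq a\}.
\]
For small $\varepsilon>0$, every plan in $\Q(p+\varepsilon e_k,\bar q[x])$ consequently has $q_k<x$. On the other hand, $\Q(p,\bar q[b])$ contains a plan with $q_k=b$, so every plan in $\Q(p+\varepsilon e_k,\bar q[b])$ has $q_k=b$. This is a capacity reversal with $i=k$.

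\emph{Step 2: if $c_{\bar q}^{**}(y)<+\infty$ and $y_k<x\leq\bar q_k$, then $c_{\bar q[x]}$ is proper and $c_{\bar q[x]}^{**}(y)\leq c_{\bar q}^{**}(y)$.} The point $y$ lies in the closed convex hull of $\dom c_{\bar q}$, so this domain contains a point with $k$th coordinate below $x$. Fix $p$. For large $s$, all plans in $\Q(p-se_k,\bar q)$ then have $q_k<x$. Let $s\geq0$ be the least number for which this set contains a plan with $q_k\leq x$. If $s>0$, the set also contains a plan with $q_k\geq x$, by closedness of the graph. Step 1 then provides a plan with $q_k=x$. In either case there is $q\in\Q(p-se_k,\bar q)$ with $q_k\leq x$ and $sq_k=sx$. Hence
\[
c_{\bar q[x]}^*(p)\geq p^\top q-c(q)=c_{\bar q}^*(p-se_k)+sx
\geq p^\top y-c_{\bar q}^{**}(y)+s(x-y_k).
\]
The last term is nonnegative, and $p$ is arbitrary. The claim follows.

\emph{Step 3.} Let $y=\lambda y^1+(1-\lambda)y^2$ with $y^1,y^2\in\dom c$ and $\lambda\in[0,1]$. Put $\kappa=\lambda c(y^1)+(1-\lambda)c(y^2)$. For $\bar q=y^1\vee y^2+\one$ we have $c_{\bar q}^{**}(y)\leq\kappa$. Lowering the capacities one at a time by Step 2 gives $c_{y+\varepsilon^2\one}^{**}(y)\leq\kappa$ for $0<\varepsilon<1$. Any $q^\varepsilon\in\Q(\one/\varepsilon,y+\varepsilon^2\one)$ therefore satisfies
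\[
c(q^\varepsilon)+\varepsilon^{-1}\one^\top(y-q^\varepsilon)\leq\kappa,
\qquad q^\varepsilon\leq y+\varepsilon^2\one.
\]
Since $c_{\bar q}$ is bounded below, $q^\varepsilon\to y$ as $\varepsilon\downarrow0$. Also $c(q^\varepsilon)\leq\kappa+n\varepsilon$. Lower semicontinuity gives $c(y)\leq\kappa$.
\end{proof}

\subsection{Two compensating goods}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Item 3 implies item 2. Suppose that item 2 holds and item 1 fails. Take the data of \eqref{eq:witness} with $f=g=c$, and let $\delta$ compensate a transfer of size $\theta>0$ for the excess triple $(q',q,i)$. On the support of $\delta$ we have $q'_z<q_z$, hence $\pi'_z>\pi_z$. The subgradient inequalities give
\[
0\geq c(q'-\theta e_i+\delta)-c(q')+c(q+\theta e_i-\delta)-c(q)
\geq(\pi'-\pi)^\top(\delta-\theta e_i)>0,
\]
a contradiction.

Now assume item 1, so that $c$ is exchangeable. Fix an excess triple $(q,q',i)$, and put $\Delta=q_i-q'_i$, $d=(q-q')^-$ and $J=\supp d$. If $J$ is empty, item 3 follows directly from exchangeability. Assume that $m=|J|\geq1$, and put $\varepsilon=\Delta/m$.

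We temporarily allow the amount $a$ of good $i$ taken from $q$ to differ from the amount $b$ given to $q'$. Let
\begin{gather*}
f(a,\delta)=c(q-ae_i+\delta)-c(q),
\qquad
g(b,\delta)=c(q'+be_i-\delta)-c(q'),\\
F(a,b,\delta)=f(a,\delta)+g(b,\delta).
\end{gather*}
For $S\subseteq J$, let $X_S$ be the compact set of triples $(a,b,\delta)$ with $a,b\in[0,\Delta]$, $\delta\in[0,d]$ and $\supp\delta\subseteq S$. For $u,v\in\R$, define
\[
W_S(u,v)=\max_{(a,b,\delta)\in X_S}\{u(a-b)+v(a+b)-F(a,b,\delta)\},
\]
and abbreviate $W_{\{j\}}$ to $W_j$. The function $W_S$ is finite and convex, and it is nondecreasing in $S$. It is nonnegative because $F(0,0,0)=0$.

\emph{Step 1: for disjoint $S,T\subseteq J$,}
\begin{equation}\label{eq:subadd}
W_{S\cup T}\leq W_S+W_T.
\end{equation}
Take $(a,b,\delta)\in X_{S\cup T}$ with $F(a,b,\delta)$ finite, and write $\delta=\delta_S+\delta_T$ for the parts supported in $S$ and $T$. The plan $y=q-ae_i+\delta$ satisfies $(y-q)^+=\delta$ and $(y-q)^-=ae_i$. Exchangeability for the pair $(y,q)$ and the transfer $\delta_S$ gives $a_1\in[0,a]$ with
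\[
f(a_1,\delta_S)+f(a-a_1,\delta_T)\leq f(a,\delta).
\]
Likewise, $y'=q'+be_i-\delta$ satisfies $(q'-y')^+=\delta$ and $(q'-y')^-=be_i$. Exchangeability for $(q',y')$ and $\delta_S$ gives $b_1\in[0,b]$ with
\[
g(b_1,\delta_S)+g(b-b_1,\delta_T)\leq g(b,\delta).
\]
The objective at $(a,b,\delta)$ is thus at most the sum of its values at $(a_1,b_1,\delta_S)\in X_S$ and $(a-a_1,b-b_1,\delta_T)\in X_T$. This proves \eqref{eq:subadd}.

\emph{Step 2: for all $u$ and all $v\geq0$,}
\begin{equation}\label{eq:slope}
W_J(u,v)\geq W_J(u,0)+v\Delta.
\end{equation}
It suffices to find a maximizer for $W_J(u,0)$ with $a+b\geq\Delta$. Take any maximizer $(a,b,\delta)$, and suppose that $s=(\Delta-a-b)/2$ is positive. The plans $y=q-ae_i+\delta$ and $y'=q'+be_i-\delta$ lie in $\dom c$ and satisfy
\[
y_i-y'_i=2s,
\qquad
(y-y')^-=(d-2\delta)^+\leq d-\delta.
\]
Exchangeability for $(y,y')$ and the transfer $se_i$ gives $\eta\in[0,d-\delta]$ with $F(a+s,b+s,\delta+\eta)\leq F(a,b,\delta)$. The new triple lies in $X_J$ and has the same value of $a-b$, so it is again a maximizer. Its first two entries sum to $\Delta$.

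\emph{Step 3: for every $u$, some $j\in J$ satisfies $W_j(u,v)\geq\varepsilon v$ for all $v>0$.} Suppose instead that every $j\in J$ has a number $v_j>0$ with $W_j(u,v_j)<\varepsilon v_j$. Label $J=\{1,\dots,m\}$ so that $v_1\geq\dots\geq v_m$, and put
\[
\varphi_l(v)=\frac{W_{\{1,\dots,l\}}(u,v)-W_{\{1,\dots,l\}}(u,0)}{v}
\qquad(v>0).
\]
Each $\varphi_l$ is nondecreasing, by convexity. Since $W_1(u,0)\geq0$, we have $\varphi_1(v_1)<\varepsilon$. For $l\geq2$, use \eqref{eq:subadd} at $(u,v_l)$ and monotonicity in $S$ at $(u,0)$ to obtain
\[
\varphi_l(v_l)\leq\varphi_{l-1}(v_l)+\frac{W_l(u,v_l)}{v_l}
<\varphi_{l-1}(v_{l-1})+\varepsilon.
\]
Hence $\varphi_m(v_m)<m\varepsilon=\Delta$, contrary to \eqref{eq:slope}.

\emph{Step 4: selection of two goods.} For $j\in J$, the set
\[
I_j=\{u\in\R:W_j(u,v)<\varepsilon v\text{ for some }v>0\}
\]
is the projection of a convex set, hence a possibly empty interval. By Step 3, these finitely many intervals have no common point. By Helly's theorem on the line, there are $j,k\in J$, possibly equal, with $I_j\cap I_k=\varnothing$. For $S=\{j,k\}$ we get
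\begin{equation}\label{eq:pair}
W_S(u,v)\geq\max\{W_j(u,v),W_k(u,v)\}\geq\varepsilon v
\end{equation}
for all $u$ and all $v>0$. The same bound holds for $v\leq0$, because these functions are nonnegative.

\emph{Step 5: return to a balanced exchange.} Let $V(a,b)$ be the minimum of $F(a,b,\delta)$ over all $\delta$ with $(a,b,\delta)\in X_S$, and let $V=+\infty$ outside $[0,\Delta]^2$. By compactness the minimum is attained, and $V$ is proper, lower semicontinuous and convex. Its conjugate satisfies $V^*(v+u,v-u)=W_S(u,v)$. The Fenchel--Moreau theorem and \eqref{eq:pair} give
\[
V(\varepsilon/2,\varepsilon/2)=\sup_{u,v}\{\varepsilon v-W_S(u,v)\}\leq0.
\]
A minimizing $\delta$ is a compensation for the transfer of size $\varepsilon/2=\Delta/(2m)$, and it uses no goods other than $j$ and $k$.
\end{proof}

\subsection{One compensating good}

The following lemma rests on the classical valuation property of support functions; see \citet{Schneider}.

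\begin{lemma}\label{lem:cover}
If $A$ and $B$ are nonempty compact convex matrons whose union is a box $D$, then $A\cap B$ is a matron.
\end{lemma}

\begin{proof}
Fix $p$, and take maximizers $a\in A$ and $b\in B$ of $y\mapsto p^\top y$. The segment from $a$ to $b$ is connected and is covered by the closed sets $A$ and $B$, so it meets $A\cap B$. It follows that $\sigma_{A\cap B}=\min\{\sigma_A,\sigma_B\}$. Since $\sigma_D=\max\{\sigma_A,\sigma_B\}$, we obtain
\[
\sigma_{A\cap B}=\sigma_A+\sigma_B-\sigma_D.
\]
The functions $\sigma_A$ and $\sigma_B$ are submodular, and $\sigma_D$ is finite and separable. Thus $\sigma_{A\cap B}$ is submodular, and Proposition~\ref{prop:duality} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polytope}]
Let $A=\{y\in D:\Psi(y)\leq0\}$ and $B=\varsigma(A)$, so that $M=A\cap B$. We have $\Psi(q)=\Psi(q')=0$ and $\varsigma(q)=q'$. Hence $q,q'\in M$.

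\emph{The sets $A$ and $B$ are matrons.} The set $\{\Psi\leq0\}$ is the translate by $(1,2,2,1)$ of the closed convex cone
\[
K=\{x\in\R^4:x_2^++x_3+\omega(x_1+x_4^+)\leq0\}.
\]
Parametrize $K$ by the free variables $x_2$, $x_4$ and $s=x_1+x_4^+$, together with the slack $w\geq0$ in its defining inequality. Then
\[
p^\top x=\bigl(p_1s-p_3\omega(s)\bigr)+(p_2x_2-p_3x_2^+)+(p_4x_4-p_1x_4^+)-p_3w.
\]
Therefore $\sigma_K$ is the indicator of
\[
\{p:0\leq p_2\leq p_3\leq p_1\leq2p_3,\ \ 0\leq p_4\leq p_1\}.
\]
Each of these inequalities is preserved by meets and joins, so $\sigma_K$ is submodular and $K$ is a matron. Translations, permutations of coordinates, and the map $y\mapsto-y$ preserve submodularity of support functions. Intersection with a box preserves matrons. Hence $A$ and $B$ are matrons.

\emph{They cover $D$.} Let $y\in D$. The map $\varsigma$ interchanges $A$ with $B$, and the region $y_2\geq2$ with the region $y_2\leq2$. We may therefore assume that $y_2\geq2$. If $y\notin B$, then
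\[
0<\Psi(\varsigma(y))=-y_4+\omega\bigl((1-y_3)^+-y_1\bigr).
\]
The argument of $\omega$ must be positive, so $y_3<1$ and $y_1+y_3+y_4/2<1$. Since $(y_4-1)^+\leq y_4/2$ on $[0,2]$, the number $s=y_1-1+(y_4-1)^+$ satisfies $s<-y_3\leq0$. Thus $\omega(s)=s$ and $\Psi(y)<(y_2-2)^+-2\leq0$, so $y\in A$. By Lemma~\ref{lem:cover}, $M$ is a matron.

\emph{Both goods are needed.} Only goods 3 and 4 are available as compensation for $(q,q',1)$. For $\theta>0$ and $\beta\geq0$,
\begin{equation}\label{eq:rates}
\Psi(q-\theta e_1+\beta e_3)=\beta-\theta,
\qquad
\Psi(q'+\theta e_1-\beta e_3)=2\theta-\beta.
\end{equation}
These values sum to $\theta>0$, so the two points cannot both lie in $M$. The map $\varsigma$ preserves $M$ and sends them to $q'+\theta e_1-\beta e_4$ and $q-\theta e_1+\beta e_4$. These two points cannot both lie in $M$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
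In every dimension, an S-convex function in $\Gamma_0$ is exchangeable by Theorem~\ref{thm:two} and Proposition~\ref{prop:duality}.

Let $n\leq3$, let $c$ be exchangeable, and fix an excess triple, with $\Delta$, $d$ and $J$ as in the proof of Theorem~\ref{thm:two}. If $|J|\leq1$, every compensation uses at most one good. Otherwise $J=\{j,k\}$ and $q'=q-\Delta e_i+d_je_j+d_ke_k$. Exchangeability for $(q',q)$ and the transfer $d_je_j$ gives $a\in[0,\Delta]$ with
\[
c(q-ae_i+d_je_j)+c(q'+ae_i-d_je_j)\leq c(q)+c(q').
\]
If $a>0$, then $d_je_j$ compensates the transfer of size $a$. If $a=0$, the two points on the left are $q'+\Delta e_i-d_ke_k$ and $q-\Delta e_i+d_ke_k$, so $d_ke_k$ compensates the transfer of size $\Delta$. Thus $c$ is S-convex.

Now let $n=4$, and take $M,q,q'$ from Proposition~\ref{prop:polytope}, which proves (a). Write $\dist_1$ and $\dist_2$ for the $\ell^1$ and Euclidean distances.

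For (b), take $c=\frac12\dist_2(\cdot,M)^2$. This function is continuously differentiable, and its conjugate $\sigma_M+\frac12\|\cdot\|_2^2$ is submodular. It is nonnegative and vanishes exactly on $M$. The triple $(q,q',1)$ therefore has the same compensations for $c$ as for $\iota_M$.

For (c), take $c=\dist_1(\cdot,M)+\frac1{25}\|\cdot\|_2^2$. The first term has the submodular conjugate $\sigma_M+\iota_{[-1,1]^4}$, and the second is separable, so $c$ is exchangeable. Consider a transfer of size $\theta>0$ for $(q,q',1)$, with $\delta=\beta e_3$ or $\delta=\beta e_4$. The function $\Psi$ is $2$-Lipschitz for the $\ell^1$ norm, and $\varsigma$ is an $\ell^1$ isometry preserving $M$. By \eqref{eq:rates}, the sum of the two distance terms rises by at least
\[
\tfrac12\bigl[(\beta-\theta)^++(2\theta-\beta)^+\bigr]
\geq\tfrac12\max\{\theta,\beta-\theta\}\geq\tfrac16(\theta+\beta).
\]
The sum of the two quadratic terms changes by at least
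\[
\tfrac2{25}(q-q')^\top(\delta-\theta e_1)=-\tfrac2{25}(\theta+2\beta)\geq-\tfrac4{25}(\theta+\beta).
\]
Since $1/6>4/25$, total cost rises, and $c$ is not S-convex.

For $n>4$, use $M\times\{0\}$ in (a), and add the squares of the remaining coordinates in (b) and (c).
\end{proof}

\section{Proofs of the matching results}\label{app:matching}

\subsection{Convergence}

\begin{proof}[Proof of Proposition~\ref{prop:convergence}]
By \eqref{eq:DA}, the sequence $(\mu^{A,\ell})$ is nonnegative and nonincreasing. So is the mass that is available but not proposed, because
\[
0\leq\mu^{A,\ell+1}-\mu^{P,\ell+1}\leq\mu^{A,\ell+1}-\mu^{T,\ell}=\mu^{A,\ell}-\mu^{P,\ell}.
\]
Hence $(\mu^{P,\ell})$ is the difference of two nonincreasing sequences in $[0,\mu^{A,0}]$. It converges and satisfies the stated bound. Moreover, $\mu^{P,\ell}-\mu^{T,\ell}=\mu^{A,\ell}-\mu^{A,\ell+1}\to0$. The common limit is an equilibrium matching by Theorem 3.1 of GHS.
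\end{proof}

\subsection{Necessity of submodularity}

\begin{lemma}\label{lem:KTinf}
Let $G$ be a welfare function, $\tau\in[0,+\infty]^\E$, and $\mu\in C^G(\alpha-\tau)$. If $\mu\leq\bar\mu$, and $\tau_z=0$ whenever $\mu_z<\bar\mu_z$, then $\mu\in\Q^{G^*}(\alpha,\bar\mu)$.
\end{lemma}

\begin{proof}
Since $0\in\dom G^*$, optimality of $\mu$ forces $\mu^\top\tau<+\infty$. Every $\nu\in\dom G^*$ with $\nu\leq\bar\mu$ satisfies $\nu^\top\tau\leq\mu^\top\tau$. Add this inequality to $\nu^\top(\alpha-\tau)-G^*(\nu)\leq\mu^\top(\alpha-\tau)-G^*(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Apply Lemma~\ref{lem:reversal} to the conjugate $c$ of the nonsubmodular welfare function, and keep its notation. Since $q,q'\in\dom c\subseteq\R^\E_+$, the vectors $\bar q$ and $\bar q'-\rho e_i$ are nonnegative, and $\bar q'$ lies below every upper bound of $\dom c$.

\emph{Nonsubmodular proposers.} Here $c=G^*$. Set $\alpha=p$ and $\gamma=\one$, and define $H$ by
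\[
H^*(\mu)=\iota_{[0,\bar q']}(\mu)+2(\mu_k-\bar q_k)^+.
\]
This is a separable, hence submodular, welfare function, and $\mu^{A,0}=\bar q'$. From a proposal $\mu\in[0,\bar q']$, the receiving side keeps exactly $\mu\wedge\bar q$.

By Lemma~\ref{lem:reversal}(a), the first proposal exhausts goods $i$ and $k$. Thus $\mu^{A,1}=\bar q$ and $\mu^{T,0}_i=\bar q_i$. In later rounds nothing is rejected, and accepted mass cannot be withdrawn. The limit $\mu$ of any run therefore satisfies $\mu\leq\bar q$ and $\mu_i=\bar q_i$.

Suppose that $\mu$ satisfies \eqref{eq:equilibrium}. If $\mu_z<\bar q_z$, then $\tau^\gamma_z>0$, since otherwise the receiving side would gain by raising $\mu_z$. Hence $\tau^\alpha_z=0$ for all such $z$. Lemma~\ref{lem:KTinf} gives $\mu\in\Q^c(p,\bar q)$, which contradicts Lemma~\ref{lem:reversal}(b).

\emph{Nonsubmodular receivers.} Here $c=H^*$. Set $\gamma=p$, and let $G=\sigma_X$ with
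\[
X=\{\mu\in[0,\bar q']:t\mu_i+\rho\mu_k\leq t\bar q_i+\rho\bar q_k\}.
\]
The support function of a half-space with a nonnegative normal is finite only on a totally ordered ray, so it is submodular. Thus $X$ is the intersection of a matron with a box, and $G$ is a submodular welfare function. The set $X$ contains $\bar q$ and the box $[0,\bar q'-\rho e_i]$. Hence $n^G=\bar q'$ and $\mu^{A,0}=\bar q'$.

Set $\alpha_i=2t$, $\alpha_k=\rho$, and $\alpha_z=1$ for the other goods. Then
\[
\mu^\top\alpha=(t\mu_i+\rho\mu_k)+t\mu_i+\sum_{z\neq i,k}\mu_z
\]
is maximized on $X$ only at $\bar q$, so $\mu^{P,0}=\bar q$. By Lemma~\ref{lem:reversal}(b), we have $\mu^{A,1}_i=\mu^{T,0}_i\leq\bar q_i-\rho$. The limit $\mu$ of any run therefore satisfies $\mu\leq\bar q'-\rho e_i$.

Suppose that $\mu$ satisfies \eqref{eq:equilibrium}. We claim that $\tau^\alpha_z>0$ whenever $\mu_z<\bar q'_z$. For $z\neq i$, this holds because $\alpha_z>0$ and $\mu_z$ can be raised within $X$. The same argument applies to $z=i$ if $\mu_k=0$. If $\mu_k>0$, then $\tau^\alpha_k$ is finite and a small move in the direction $\rho e_i-te_k$ stays in $X$. Were $\tau^\alpha_i$ zero, this move would raise the proposers' objective at the rate $2t\rho-t(\rho-\tau^\alpha_k)>0$. The claim follows.

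Consequently $\tau^\gamma_z=0$ whenever $\mu_z<\bar q'_z$. Lemma~\ref{lem:KTinf}, applied to $H$, gives $\mu\in\Q^c(p,\bar q')$. Since $\mu_i<\bar q'_i$, this contradicts Lemma~\ref{lem:reversal}(a).
\end{proof}

\end{document}
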